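\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{Casimir Energy-Momentum Tensor for a Curved Brane in de Sitter Space-time;\\ Signs and Sharp Bounds at All Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Casimir energy-momentum tensor of a conformally coupled scalar field is studied, in the Krein-Gupta-Bleuler construction, for a curved brane in de Sitter space-time of any dimension $d\geq3$. The brane is the conformal image of a uniformly accelerated wall, which may be a Dirichlet mirror or a layer with an arbitrary non-negative potential. We write the tensor as a superposition of terms of fixed sign and prove that their common weight is positive. In the region enclosed by the brane, the energy density and all pressures are negative at every point, both in the vacuum and at the Gibbons-Hawking temperature, and the Dirichlet values bound them sharply. In particular, the negativity and monotonicity found numerically by Candelas and Deutsch for a mirror in four dimensions are proved in every dimension. Between the brane and the horizon, the Gibbons-Hawking state is shown to obey the dominant energy condition for $d\geq4$.
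\end{abstract}

\section{Introduction}
De Sitter (dS) space-time is the simplest model of an accelerating universe, and it is a standard testing ground for quantum field theory on curved backgrounds. Its minimally coupled massless scalar field has no invariant Fock vacuum \cite{Allen}. The Krein-Gupta-Bleuler (KGB) construction restores covariance by admitting modes of negative norm \cite{Renaud,Gazeau}, and these modes also renormalize the energy-momentum tensor. Rahbardehghan and Pejhan \cite{RP} applied the construction to a conformally coupled field in five-dimensional dS space-time, with a Dirichlet condition on a curved brane. Their brane is the conformal image of a uniformly accelerated mirror.

The accelerated mirror was first treated by Candelas and Deutsch \cite{CD} in four dimensions. Saharian \cite{Saharian} extended the calculation to any dimension, curvature coupling and Robin condition, and Saharian and Setare \cite{SS} transferred it to dS space-time. Pairs of branes were considered in \cite{Setare,PR}. The Green function of a semitransparent accelerated plate is given in \cite{Milton}, and the related cylindrical shells are studied in \cite{Romeo,Cavero}. Energy conditions outside spherical potentials are examined in \cite{Olum}.

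For the conformal scalar field, the accelerated-mirror literature supplies integral representations and their limits near the brane and far from it. At intermediate distances, the statement that the energy density is negative and monotone goes back to a numerical quadrature in four dimensions \cite{CD}, which is quoted in \cite{RP}. For curvature coupling $\zeta\leq0$ the sign can be read off the integrand \cite{Saharian}. At conformal coupling the integrand changes sign, and its positive and negative parts cancel in the leading divergence at the brane. We know of no earlier proof of the sign in this case.

In this paper we determine the sign of every component, at every distance and in every dimension. We also replace the mirror by a brane of arbitrary thickness and non-negative potential, for which the modes are not known explicitly. There are two steps. First, a half-integer shift of the Bessel order removes the cancellation and leaves one weight function $w$, which carries all the information about the brane. Second, building the brane layer by layer gives a linear equation for $w$. From it we obtain
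$$0<w<w^{D},$$
where $w^D$ is the weight of the Dirichlet mirror. Our results on signs, monotonicity and energy conditions all follow from these two steps.

The paper is arranged as follows. Sec. (2) fixes the geometry, the states and the renormalization. Sec. (3) derives the new representation, proves the inequality for $w$ and lists its consequences. Sec. (4) contains a short discussion.

\section{Renormalization of the Energy-Momentum Tensor\\ in the KGB Structure}
Let $d=n+2$ with $n\geq1$, and take the static dS metric
\begin{equation} ds^2_{dS}=\Big(1-\frac{r^2}{\alpha^2}\Big)dt^2-\frac{dr^2}{1-r^2/\alpha^2}-r^2\big(d\theta^2+\sin^2\theta\,d\Omega_{n-1}^2\big). \end{equation}
Following \cite{SS,RP}, put $\Omega=1-(r/\alpha)\cos\theta$ and
\begin{equation} \eta=\frac t\alpha,\qquad \sigma=\frac{\sqrt{\alpha^2-r^2}}{\Omega},\qquad X=\frac{r\sin\theta}{\Omega}\,\hat e,\quad \hat e\in S^{n-1}. \end{equation}
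Then $ds^2_{dS}=\Omega^2(\sigma^2d\eta^2-d\sigma^2-dX^2)$, which is conformal to the Rindler metric. The brane of \cite{RP} is the surface $\sigma=b$. It touches the horizon at $\theta=0$ and encloses the region $\sigma>b$.

We consider the field equation
\begin{equation}\label{field} \big(\nabla_l\nabla^l+\zeta_cR+\Omega^{-2}V(\sigma)\big)\phi=0,\qquad \zeta_c=\frac{n}{4(n+1)}. \end{equation}
The profile $V\neq0$ has compact support in $(0,\infty)$. It is the sum of a bounded, piecewise continuous, non-negative function and finitely many shells $\lambda\,\delta(\sigma-\sigma_0)$ with $\lambda>0$. The Dirichlet brane is the limit $\lambda\to\infty$ of a shell at $\sigma_0=b$. The rescaled field $\Omega^{n/2}\phi$ obeys the Rindler wave equation with potential $V(\sigma)$.

The physical modes are taken in the thermal state with inverse temperature $2\pi N$ with respect to $\eta$, where
$$N=1,2,3,\dots\quad\mbox{or}\quad N=\infty.$$
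The case $N=\infty$ is the vacuum used in \cite{CD,SS,RP}. The case $N=1$ has the Gibbons-Hawking temperature $1/2\pi\alpha$, and without the brane it is the Bunch-Davies state.

In the KGB prescription of \cite{RP}, the brane acts on the physical modes only. The un-physical modes contribute minus the free two-point function $G_0$, which is the Minkowski function in the Rindler frame and the Bunch-Davies function in dS space-time. The full two-point function is therefore $G=G_+-G_0$, and it is smooth at coincident points away from the brane. There, in the coordinates $(\eta,\sigma,X)$,
\begin{equation}\label{conf} \langle T_\mu^\nu\rangle^{dS}=\Omega^{-d}\langle T_\mu^\nu\rangle^{Rindler},\qquad \langle T_\mu^\nu\rangle^{Rindler}=\mbox{diag}(\varepsilon,-p_\sigma,-p_X,\dots,-p_X). \end{equation}
Since $\Omega>0$, signs and energy conditions are the same in the two frames. Tracelessness and conservation read
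\begin{equation}\label{cons} \varepsilon=p_\sigma+np_X,\qquad \frac{d}{d\sigma}(\sigma p_\sigma)=-\varepsilon. \end{equation}

The tensor is the sum of a brane-free part and an induced part, labelled $(0)$ and $(b)$. Each satisfies (\ref{cons}). The first part is known. Inserting thermal occupation numbers in the spectral formula of \cite{Saharian} gives
\begin{equation}\label{free} \varepsilon^{(0)}=-\frac{e_N}{\sigma^d},\qquad p^{(0)}_\sigma=p^{(0)}_X=\frac{\varepsilon^{(0)}}{n+1}, \end{equation}
$$e_N=\int_0^\infty d\omega\,\frac{\omega^2\sinh(\pi\omega)\,|\Gamma(\frac n2+i\omega)|^2}{2^n\pi^{(n+3)/2}\,\Gamma(\frac{n+1}2)}\Big[\frac1{e^{2\pi\omega}-1}-\frac1{e^{2\pi N\omega}-1}\Big].$$
Thus $e_N\geq0$, with equality for $N=1$. The rest of the paper concerns the induced part.

\section{The Theory in the Presence of the Brane}
We treat the two sides of the brane together and label them by $s=\pm1$.
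\begin{itemize}
\item On the \emph{enclosed side}, $s=+1$, the brane lies in $\sigma\leq b$ and the tensor is evaluated at $\sigma>b$. Any $N$ is allowed. We put $Z_\omega=K_\omega$ and $\bar Z_\omega=I_{|\omega|}$.
\item On the \emph{horizon side}, $s=-1$, the brane lies in $\sigma\geq b$ and the tensor is evaluated at $\sigma<b$. Here we take $N=1$, so that $\omega$ will be an integer. We put $Z_\omega=I_\omega$ and $\bar Z_\omega=K_\omega$.
\end{itemize}
The modified Bessel functions have argument $z=k\sigma$, where $k$ is the transverse momentum. The coordinate $v=s\ln\sigma$ increases from the brane towards the point of observation. A prime denotes $\partial_v$, and a dot denotes $\partial\equiv k\partial_k$ at fixed $\sigma$ and $V$. The subscripts $1$ and $2$ refer to the orders
\begin{equation} \omega_1=\nu-\tfrac12,\qquad \omega_2=\nu+\tfrac12,\qquad\mbox{so that}\quad \omega_2^2-\omega_1^2=2\nu. \end{equation}
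Unless stated otherwise, $\nu>0$. Standard Bessel formulas are taken from \cite{DLMF}.

\medskip
\textit{Properties of the free modes:} Define $y=-Z'/Z>0$ and $\bar y=\bar Z'/\bar Z>0$. The Wronskian gives $Z\bar Z(y+\bar y)=1$. The recurrence relations are
\begin{equation}\label{rec} zZ_{\omega\pm1}=(y\pm s\omega)Z_\omega. \end{equation}
Let $J$ be the interval $(z,\infty)$ for $K$ and $(0,z)$ for $I$. Integration of the Bessel equation gives
\begin{equation}\label{int} y_2-y_1=\frac{2\nu}{Z_1Z_2}\int_JZ_1Z_2\frac{d\tilde z}{\tilde z}>0,\qquad \dot y=\frac2{Z^2}\int_JZ^2\,\tilde z\,d\tilde z>0. \end{equation}
The same formulas hold for $\bar y$ with $\bar Z$ in place of $Z$.

Since $y_2>y_1$, we have $Z_2(\tilde z)/Z_2(z)<Z_1(\tilde z)/Z_1(z)$ for $\tilde z\in J$. The second formula in (\ref{int}) then gives $\dot y_2<\dot y_1$. By (\ref{rec}) and $y'=y^2-\omega^2-z^2$, the Tur\'an ratio is
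$$\Pi_\omega\equiv\frac{Z_{\omega-1}Z_{\omega+1}}{Z_\omega^2}=1+\frac{s\dot y}{z^2}.$$
It is positive, and we have shown that
\begin{equation}\label{turan} s(\Pi_1-\Pi_2)>0. \end{equation}
The link between Tur\'an ratios and logarithmic derivatives is well known; see \cite{Baricz,Segura}. With $h=z/(Z_1Z_2)$, the recurrence relations also give
\begin{equation}\label{ladder} (\partial-2\omega_1)Z_1^{-2}=2sh\Pi_1,\qquad (\partial+2\omega_2)Z_2^{-2}=2sh\Pi_2. \end{equation}

\medskip
\textit{The reflection coefficient:} At imaginary frequency, the radial equation is
$$u''=[\omega^2+\sigma^2(k^2+V)]u.$$
Let $u$ be the solution that is proportional to $\bar Z$ on the far side of the brane. It is positive and increasing in $v$. We normalize it so that $u=\bar Z-g_\omega(k)Z$ on the side of the observer, and put $\Lambda=u'/u$. The Wronskian of $Z$ and $u$ gives
\begin{equation}\label{g} g=\frac{\bar Z}Z-\frac{\gamma}{Z^2},\qquad \gamma=\frac1{y+\Lambda}, \end{equation}
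with the right-hand side evaluated at $\sigma=b$. For the Dirichlet brane, $g^D=\bar Z/Z$ and $\dot g^D=s/Z^2$.

The function $\Lambda$ obeys
\begin{equation}\label{ricc} \Lambda'=\omega^2+\sigma^2(k^2+V)-\Lambda^2. \end{equation}
The free function $\bar y$ obeys the same equation with $V=0$, and $\Lambda=\bar y$ until the brane is reached. It follows that
\begin{align*}
(\Lambda-\bar y)'&=\sigma^2V-(\Lambda+\bar y)(\Lambda-\bar y),\\
(\Lambda_2-\Lambda_1)'&=2\nu-(\Lambda_1+\Lambda_2)(\Lambda_2-\Lambda_1),\\
\dot\Lambda'&=2k^2\sigma^2-2\Lambda\dot\Lambda.
\end{align*}
The first equation gives $\Lambda\geq\bar y$, strictly once any potential has been crossed. The other two are linear. They have the same positive sources and initial values as in the free problem, and their damping is at least as large. Hence
\begin{equation}\label{comp} \Lambda\geq\bar y,\qquad 0<\Lambda_2-\Lambda_1\leq\bar y_2-\bar y_1,\qquad 0<\dot\Lambda\leq\dot{\bar y}. \end{equation}
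A shell adds $\lambda\sigma_0$ to every $\Lambda$ and leaves $\dot\Lambda$ unchanged, so it preserves (\ref{comp}).

These inequalities control convergence. Let $P=Z\bar Z=1/(y+\bar y)$. Then $\gamma\leq P$, and $\gamma^2(\dot y+\dot\Lambda)\leq|\dot P|=P|\bar y-y|\leq1$. Differentiating (\ref{g}) gives
$$\dot g=Z^{-2}\big[s(1-2y\gamma)+\gamma^2(\dot y+\dot\Lambda)\big].$$
Therefore $0\leq g\leq P/Z^2$ and $|\dot g|\leq2/Z^2$, all at $\sigma=b$. Every integrand in the derivation of the tensor below is thus bounded by $[Z(k\sigma)/Z(kb)]^2$ times a polynomial in $k$, $|\omega|$ and $|\ln k|$. This ratio decays exponentially in $k+|\omega|$, because $y_\omega\geq\max(|\omega|,y_0)$ and $y_0\sim z$ for large $z$. So the sums and integrals converge absolutely, and the partial integrations in $k$ leave no boundary terms.

\medskip
\textit{A representation without cancellations:} Let $\mathcal S_\omega$ denote $N^{-1}\sum_{\omega\in\mathbb Z/N}$, or $\int_{-\infty}^\infty d\omega$ when $N=\infty$. In imaginary time $\tau=i\eta$, the induced part of the two-point function is
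\begin{equation} G^{(b)}=-\frac1{2\pi}\,\mathcal S_\omega\int\frac{d^nk}{(2\pi)^n}\,e^{i\omega(\tau-\tilde\tau)+ik\cdot(X-\tilde X)}\,g_\omega(k)\,Z_\omega(k\sigma)Z_\omega(k\tilde\sigma). \end{equation}
Put $U=\sigma\partial_\sigma$. Where $V=0$, the Rindler energy density for a general coupling $\zeta$ is
\begin{equation}\label{epsz} \sigma^2\varepsilon=-\langle(\partial_\tau\phi)^2\rangle+\big[(\tfrac14-\zeta)U^2+\zeta U\big]\langle\phi^2\rangle. \end{equation}
For $\zeta=\zeta_c$, and with $C_n^{-1}=2^n\pi^{n/2+1}\Gamma(n/2)$, this gives
\begin{equation}\label{old} \varepsilon^{(b)}=-\frac{C_n}{4(n+1)\sigma^2}\int_0^\infty dk\,k^{n-1}\,\mathcal S_\omega\;g_\omega\big[U(U+n)-4(n+1)\omega^2\big]Z_\omega^2. \end{equation}
For $g=g^D$ and $N=\infty$ this is the formula of \cite{Saharian}.

For a function $f(k\sigma)$, partial integration gives
$$\int dk\,k^{n-1}g\,(U+n)f=-\int dk\,k^{n-1}\dot g\,f.$$
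We apply it to $f=UZ^2$ and to $f=Z^2$. This removes $n$ from the bracket in (\ref{old}), and the summand becomes
$$(4\omega^2g-\dot g)\,UZ^2+4\omega^2(\dot g-g)Z^2.$$
By (\ref{rec}), $UZ^2=-szZ_\omega(Z_{\omega+1}+Z_{\omega-1})$ and $2\omega Z^2=szZ_\omega(Z_{\omega+1}-Z_{\omega-1})$. So the summand equals
\begin{equation} sz\big[(2\omega+1)(\dot g-2\omega g)Z_\omega Z_{\omega+1}-(2\omega-1)(\dot g+2\omega g)Z_\omega Z_{\omega-1}\big]. \end{equation}
The set of frequencies is invariant under $\omega\to\omega+1$. We may therefore put $\omega=\nu-\frac12$ in the first term and $\omega=\nu+\frac12$ in the second. The two terms combine into $2sz\,\nu Z_1Z_2\,w_\nu$, where
\begin{equation}\label{w} w_\nu(k)=(\partial-2\omega_1)g_1-(\partial+2\omega_2)g_2. \end{equation}
Since $g$ and $Z$ are even in $\omega$, $w_\nu$ is odd in $\nu$ and the combined term is even.

Let $\mathcal S^+_\nu$ denote $N^{-1}$ times the sum over positive $\nu\in\frac12+\mathbb Z/N$, or $\int_0^\infty d\nu$ when $N=\infty$. Write
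$$\{f\}=\frac{C_n}{(n+1)\sigma}\int_0^\infty dk\,k^n\,\mathcal S_\nu^+\;w_\nu(k)\,f.$$
The induced tensor is then
\begin{equation}\label{new}\begin{aligned}
\varepsilon^{(b)}&=-s\,\{\nu Z_1Z_2\},\\
p_\sigma^{(b)}&=-\Big\{\nu\int_JZ_1Z_2\,\frac{d\tilde z}{\tilde z}\Big\},\\
p_X^{(b)}&=-\frac1{2n}\,\{z\,(Z_2^2-Z_1^2)\}.
\end{aligned}\end{equation}
The first line is what we have just derived. The second follows by integrating the conservation law in (\ref{cons}), with no constant of integration. Indeed, for $s=+1$ the bound $g\leq g^D$ and the substitution $k=z/\sigma$ give $p^{(b)}_\sigma=O(\sigma^{-d})$ at infinity. For $s=-1$, $G^{(b)}$ is smooth at the origin of the Euclidean $(\tau,\sigma)$ plane. The third line follows from the trace condition, because (\ref{rec}) and (\ref{int}) give
$$\nu\int_JZ_1Z_2\frac{d\tilde z}{\tilde z}=s\nu Z_1Z_2-\frac z2(Z_2^2-Z_1^2).$$

Each expression in braces in (\ref{new}) has a fixed sign, since $K_\omega$ increases and $I_\omega$ decreases with $\omega\geq0$. It remains to find the sign of $w$.

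\medskip
\textit{Positivity of the weight:} Let $w^D$ be (\ref{w}) for a Dirichlet brane at $b$. We claim that, for all $k>0$ and all allowed $\nu>0$,
\begin{equation}\label{main} 0<w_\nu(k)<w_\nu^D(k). \end{equation}
To prove it we switch on the brane from its far edge towards the observer, as in the variable phase method of scattering theory \cite{Calogero}. Let $w(v)$ be the weight of the profile truncated at $v$, and let $w^D(v)$ be the weight of a mirror at $v$. All other quantities are now evaluated at the same point.

From $\dot g^D=s/Z^2$, (\ref{ladder}) and (\ref{turan}), we obtain
\begin{equation}\label{wD} (w^D)'=2sh(\Pi_1-\Pi_2)>0. \end{equation}
From (\ref{g}) and (\ref{ladder}), we obtain $w=w^D-h\Delta$, where
\begin{equation}\label{Delta} \Delta=2s(\Pi_1\gamma_1-\Pi_2\gamma_2)-c_1\gamma_1^2+c_2\gamma_2^2,\qquad c_l=\frac{\dot y_l+\dot\Lambda_l}{hZ_l^2}\quad(l=1,2). \end{equation}
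Thus $w$ is a function of $v$, $\Lambda_1$, $\Lambda_2$, $\dot\Lambda_1$ and $\dot\Lambda_2$. It is constant under the evolution with $V=0$, because the truncated brane then does not change. The potential enters the evolution only through the term $\sigma^2V$ in (\ref{ricc}). Consequently
$$w'=\sigma^2V\,\mathcal Dw,\qquad \mathcal D=\frac{\partial}{\partial\Lambda_1}+\frac{\partial}{\partial\Lambda_2}.$$
Since $\mathcal D\gamma_l=-\gamma_l^2$,
\begin{equation}\label{Dw} \mathcal Dw=2h\big[s(\Pi_1\gamma_1^2-\Pi_2\gamma_2^2)-c_1\gamma_1^3+c_2\gamma_2^3\big]. \end{equation}

Let $(i,j)=(1,2)$ for $s=+1$ and $(i,j)=(2,1)$ for $s=-1$. Subtracting the bracket in (\ref{Dw}) from $\gamma_i\Delta$ eliminates $c_i$ and leaves
$$|\Pi_1-\Pi_2|\gamma_i^2+\Pi_j(\gamma_1-\gamma_2)^2+c_j\gamma_j^2(\gamma_1-\gamma_2).$$
Put $\chi=\gamma_2^{-1}-\gamma_1^{-1}=(y_2-y_1)+(\Lambda_2-\Lambda_1)$, so that $\gamma_1-\gamma_2=\gamma_1\gamma_2\chi$. The remainder is then $\gamma_iQ$, with
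\begin{equation}\label{Q} Q=|\Pi_1-\Pi_2|\,\gamma_i+\Pi_j\gamma_i\gamma_j^2\chi^2+c_j\gamma_j^3\chi. \end{equation}
We arrive at the linear equation
\begin{equation}\label{flow} \mathcal Dw=2\gamma_i\,(w^D-hQ-w),\qquad w'=2\sigma^2V\gamma_i\,(w^D-hQ-w). \end{equation}
Across a shell the same equation holds at fixed $v$, with $\sigma^2V\,dv$ replaced by the increment of a strength running from $0$ to $\lambda\sigma_0$.

The brane enters $Q$ only through $\gamma_1$, $\gamma_2$, $\chi$ and $c_j$. By (\ref{comp}), each of these is positive and does not exceed its value for $V=0$. If $Q_0$ is the free value of $Q$, then
\begin{equation}\label{QQ} 0<Q\leq Q_0, \end{equation}
and the second inequality is strict once any potential has been crossed.

Next we evaluate the first equation of (\ref{flow}) for $V=0$, where $w=0$ and $\gamma=P$. By (\ref{g}), $\partial g/\partial\Lambda=\bar Z^2$ there. Hence
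\begin{equation} 2P_i\,(w^D-hQ_0)=(\partial-2\omega_1)\bar Z_1^2-(\partial+2\omega_2)\bar Z_2^2. \end{equation}
If $\omega_1\geq0$, both terms on the right equal $2sz\bar Z_1\bar Z_2$, and the difference vanishes. The case $-\frac12<\omega_1<0$ occurs only for $s=+1$. Using $I_{-\omega}=I_\omega+\frac2\pi\sin(\pi\omega)K_\omega$, the difference is then
$$2z\,(I_{-\omega_1}I_{-\omega_2}-I_{\omega_1}I_{\omega_2})=\frac{4z}\pi\sin(\pi\omega_2)\,\big(I_{|\omega_1|}K_{\omega_2}-I_{\omega_2}K_{|\omega_1|}\big).$$
This is positive because $|\omega_1|<\omega_2<1$. In all cases, therefore,
\begin{equation}\label{WQ} w^D\geq hQ_0>0. \end{equation}

By (\ref{QQ}) and (\ref{WQ}), the source $w^D-hQ$ in (\ref{flow}) is non-negative, and it is positive once any potential has been crossed. Since $w=0$ at the far edge, an integrating factor gives $w>0$ at $b$. For the upper bound, (\ref{wD}) and (\ref{flow}) give
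$$(w^D-w)'+2\sigma^2V\gamma_i\,(w^D-w)=2h|\Pi_1-\Pi_2|+2\sigma^2V\gamma_i\,hQ.$$
The right-hand side is positive, and so is the initial value $w^D$. Hence $w^D-w>0$, and (\ref{main}) is proved.

As an elementary example, $s=+1$ and $\nu=1$ give $w^D=\frac2\pi\big[e^{2kb}(1+kb)^{-2}-1\big]$.

\medskip
\textit{Results:} Combining (\ref{free}), (\ref{new}) and (\ref{main}), we find the following for every $d\geq3$.
\begin{itemize}
\item \emph{Signs and bounds on the enclosed side.} For every profile $V$, every $N$ and every $\sigma>b$,
\begin{equation}\label{res} \varepsilon^D<\varepsilon<\varepsilon^{(0)}\leq0,\qquad p_\sigma^D<p_\sigma<p_\sigma^{(0)}\leq0,\qquad p_X^D<p_X<p_X^{(0)}\leq0, \end{equation}
where $D$ labels the total values for the Dirichlet brane at $b$. Both bounds are sharp, since a shell at $b$ approaches them as $\lambda\to\infty$ and $\lambda\to0$. All of $\varepsilon$, $p_\sigma$, $p_X$ are negative, so the null energy condition is violated at every point and in every null direction.

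\item \emph{Monotonicity on the enclosed side.} For every profile and for the mirror, the functions $-\varepsilon$, $-p_\sigma$ and $-p_X$ are completely monotone in $\sigma$. In particular,
\begin{equation} (-1)^m\frac{d^m\varepsilon}{d\sigma^m}<0,\qquad m=0,1,2,\dots \end{equation}
To see this, note that $K_\omega(z)=\int_0^\infty e^{-z\cosh q}\cosh(\omega q)\,dq$ is completely monotone. So is
$$K_{\omega_2}^2-K_{\omega_1}^2=2\int_0^\infty K_0(2z\cosh q)\,(\cosh2\omega_2q-\cosh2\omega_1q)\,dq.$$
The property holds for negative powers of $\sigma$, and it is preserved by products, positive superpositions and integration from $\sigma$ to infinity. The cases $m=0,1$ for the mirror, with $d=4$ and $N=\infty$, are the numerical findings of \cite{CD}.

\item \emph{The Dirichlet brane.} Here $w^D$ depends on $kb$ alone, and for $s=+1$ it increases with $kb$ by (\ref{wD}). The substitution $k=z/\sigma$ in (\ref{new}) shows that the redshifted dS energy density
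\begin{equation} (\alpha^2-r^2)^{d/2}\langle T_0^0\rangle^{dS}=\sigma^d\varepsilon \end{equation}
is a negative, strictly increasing function of $\sigma/b$ on the enclosed side. Inserting this in $\sigma p_\sigma=\int_\sigma^\infty\varepsilon\,d\tilde\sigma$ and using the trace condition gives
\begin{equation} p_X<\frac{\varepsilon}{d-1}<p_\sigma<0. \end{equation}

\item \emph{The horizon side at the Gibbons-Hawking temperature.} For every profile and for the mirror, and for $0<\sigma<b$,
\begin{equation}\label{dec} \varepsilon>0,\qquad -\varepsilon<p_\sigma<0,\qquad \varepsilon<np_X<2\varepsilon. \end{equation}
Indeed, $I_{\omega_1}I_{\omega_2}/z$ is a power series in $z^2$ with non-negative coefficients. Hence $\int_0^zI_{\omega_1}I_{\omega_2}\,d\tilde z/\tilde z<I_{\omega_1}I_{\omega_2}$, which gives the bound on $p_\sigma$. The trace condition gives the bounds on $p_X$. The same series shows that $\varepsilon$ increases from the horizon to the brane. By (\ref{main}), each component is largest in magnitude for the mirror. For $d\geq4$, (\ref{dec}) implies the dominant energy condition at every point.
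\end{itemize}

\medskip
\textit{Limiting forms:} The representation (\ref{new}) can be checked against the known limits for the mirror. The following leading-order evaluations were not used above.

Near the brane, put $x=kb$ and $\kappa=\sqrt{x^2+\nu^2}$. The Debye expansion gives $|\Pi_1-\Pi_2|\simeq\nu/\kappa^3$, so (\ref{wD}) gives $w^D\simeq\nu x/(\kappa^4Z_1Z_2)$. The product $Z_1Z_2$ falls by $e^{-2\kappa|\sigma-b|/b}$ between $b$ and $\sigma$. Integrating in polar coordinates in the $(x,\nu)$ plane, we obtain
\begin{equation}\label{near} \varepsilon\simeq-\frac{sA_d}{b\,|\sigma-b|^{d-1}},\qquad A_d=\frac{n\cdot n!}{(n+1)\,2^{2n+4}\,\pi^{(n+1)/2}\,\Gamma(\frac{n+5}2)}. \end{equation}
This is the local curvature term studied in \cite{DC,Miao}.

Far from the brane on the enclosed side, put $L=\ln(\sigma/b)$. The dominant orders have $|\omega_1|\lesssim1/L$. There $w^D\simeq\omega_1^2/\sinh^2(\omega_1L)$, up to a term odd in $\omega_1$ which drops out at leading order. Therefore
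\begin{equation}\label{far} \sigma^d\varepsilon^{(b)}\simeq-M_n\times\begin{cases}\pi^2/(3L^3),&N=\infty,\\ 1/(NL^2),&N<\infty,\end{cases} \end{equation}
where
$$M_n=\frac{C_n}{2(n+1)}\int_0^\infty z^nK_0K_1\,dz=\frac{n\,\Gamma(n/2)^3}{32(n+1)\,\pi^{n/2+1}\,\Gamma(n)},$$
and $K_0$, $K_1$ have orders $0$ and $1$.

For $d=4$ and $N=\infty$ these give $A_4=1/(360\pi^2)$ and $\varepsilon^{(b)}\simeq-1/(144\sigma^4L^3)$. Both agree with the results of \cite{CD} as quoted in \cite{RP}. The explicit integrals in \cite{RP} contain two transverse momenta, so they belong to $d=4$. For the five-dimensional bulk considered there, the corresponding values are
\begin{equation} A_5=\frac3{4096\pi^2},\qquad e_\infty=\frac{3\,[15\zeta_R(5)+\pi^2\zeta_R(3)]}{512\pi^7},\qquad \varepsilon^{(b)}\simeq-\frac{\pi}{2048\,\sigma^5L^3}, \end{equation}
where $\zeta_R$ is the Riemann zeta function.

\medskip
\textit{Remarks on the renormalization and the coupling:} The conventionally renormalized tensor differs from the KGB tensor by its own value in the Bunch-Davies state. That value is a constant multiple of the metric, fixed by the trace anomaly, and it vanishes for odd $d$ \cite{Birrell,SS}. In odd dimensions, including $d=5$, our results therefore hold in the conventional theory as well. The statements about the induced part and about null directions hold there in every dimension.

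In flat space-time one may also vary $\zeta$ without changing the modes. By (\ref{epsz}),
$$\varepsilon^{(b)}(\zeta)=\varepsilon^{(b)}(\zeta_c)+(\zeta_c-\zeta)\,\frac{d^2}{d\sigma^2}\langle\phi^2\rangle^{(b)}.$$
For $\sigma>b$ the second derivative is negative, because $g\geq0$ and $K_\omega^2$ is convex. Hence $\varepsilon^{(b)}<0$ for all $\zeta\leq\zeta_c$, which extends the range $\zeta\leq0$ of \cite{Saharian}. For the mirror this range is optimal. The second derivative diverges as $(\sigma-b)^{-d}$ and dominates (\ref{near}), so the energy density is positive near the mirror whenever $\zeta>\zeta_c$.

\section{Discussion}
We have determined the sign of the Casimir energy-momentum tensor of a conformal scalar field for the curved dS brane of \cite{SS,RP}, at all distances and in all dimensions. The result does not depend on the idealization of perfect reflection. Any non-negative profile, however weak or thick, makes the energy density and all pressures negative in the region it encloses, and the mirror produces the largest effect. At the Gibbons-Hawking temperature, where the brane-free part vanishes, the two sides of one brane behave in opposite ways. The null energy condition fails everywhere on one side, while for $d\geq4$ the dominant energy condition holds everywhere on the other.

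The method has definite limits. The shift of the Bessel order requires a temperature equal to zero or to the Gibbons-Hawking value divided by an integer. On the horizon side, (\ref{dec}) cannot extend to the vacuum, because the negative term (\ref{free}) dominates near the horizon \cite{SS}. Finally, the comparison (\ref{comp}) uses $V\geq0$ and does not cover Neumann or general Robin conditions. Whether their weight (\ref{w}) has a fixed sign, and what happens at intermediate temperatures, are left open.

\end{document}
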